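# A short proof of the Braunling–Ren correspondence for the heart of LCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braunling and Ren proved that the non-classical ("ghost") objects in the left heart of the category of locally compact abelian groups correspond to subgroups of connected locally compact abelian groups, up to lattice isogeny. We give a short proof of the full theorem, including its vector-free and right-heart versions. Their rewriting procedure for objects is replaced by the kernel of one homomorphism, and their rewriting procedure for roofs by one fibre product. The method also shows that morphisms of ghosts are germs of continuous local homomorphisms.

## 1. Introduction

All topological groups are abelian and Hausdorff, and $\mathbb T=\mathbb R/\mathbb Z$. A sequence $0\to X'\to X\to X''\to0$ is *topologically exact* if it identifies $X'$ with a closed subgroup of $X$ and $X''$ with the topological quotient. We treat two cases at once.

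| case | category $\mathsf L$ | a group in $\mathsf L$ is *small* if it is | category $\mathsf P$ |
|---|---|---|---|
| general | $\mathsf{LCA}$ | compactly generated | $\mathsf{PGA}$ |
| vector-free | $\mathsf{LCA}_{\rm vf}$ | compact | $\mathsf{PCA}$ |

Here $\mathsf{LCA}_{\rm vf}$ consists of the locally compact abelian (LCA) groups with no direct summand $\mathbb R$. In both cases $\mathsf P$ consists of the topological groups isomorphic to a subgroup, not necessarily closed, of a small group. These are the categories of [BR]; see §2.

Let $S$ be the class of finite composites in $\mathsf P$ of

- quotient maps with discrete finitely generated kernel, and
- closed embeddings with discrete finitely generated cokernel.

In the vector-free case, replace "finitely generated" by "finite". These are the (lattice) isogenies inverted in [BR, §2.2 and Theorem 10.1].

Let $\mathsf H=\mathcal{LH}(\mathsf L)\subset D^b(\mathsf L)$ be Schneiders' left heart. Its objects are the complexes $N\to G$ in degrees $-1,0$ with injective differential. We write $[G/N]$ for such a complex; the topology of $N$ may be finer than the one induced from $G$. A *ghost* is an object isomorphic to some $[G/N]$ with $N$ dense in $G$. Ghosts form a full subcategory $\mathsf{Ghost}$.

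For $X\in\mathsf P$, let $cX$ be its completion and $X_d$ its underlying discrete group. This defines an additive functor
$$\Theta:\mathsf P\to\mathsf{Ghost},\qquad \Theta X=[cX/X_d].$$

**Theorem 1** (Braunling–Ren [BR, Theorems 1–3 and 10.1]). *In both cases the following hold.*

1. *Every $M\in\mathsf H$ is a unique extension $0\to A\to M\to B\to0$ with $A$ a ghost and $B\in\mathsf L$. The category $\mathsf{Ghost}$ is quasi-abelian.*
2. *The functor $\Theta$ induces an exact equivalence of quasi-abelian categories $\mathsf P[S^{-1}]\simeq\mathsf{Ghost}$.*
3. *Up to isomorphism, the short exact sequences of $\mathsf{Ghost}$ are exactly the images of the topologically exact sequences of $\mathsf P$.*
4. *The same statements hold for the right heart, with the extension in (1) reversed.*

Part (3) makes explicit that the quasi-abelian exact structure of $\mathsf P[S^{-1}]$ is also the one inherited from $\mathsf P$.

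### What is new

To my knowledge, the only previous proof is the one in [BR]. The contribution here is a simpler proof, which uses no result of that paper. We compute directly in the abelian category $\mathsf H$ and never represent its morphisms by roofs of complexes.

| step | in [BR] | here |
|---|---|---|
| essential surjectivity | four rewriting lemmas, two applied to the Pontryagin dual complex (§9) | the kernel of one map $G\to\mathbb T^n\times G/U$ (Proposition 5) |
| full faithfulness | three-step rewriting of roofs, with an analysis of bicartesian squares and homotopies (§8) | one fibre product (Proposition 6) |
| exactness of completion | an openness theorem for maps between completions (§6) | the identity $V+\overline{X'}=V+X'$ for open $V$ (Lemma 3) |
| localization | general theory of quotients of quasi-abelian categories (§2.2) | a direct verification (Lemma 7) |

The method also gives a description without fractions, which is not in [BR] and is not needed for Theorem 1.

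**Theorem 2.** *For $\mathsf L=\mathsf{LCA}$, the category $\mathsf{Ghost}$ is equivalent to the category whose objects are those of $\mathsf{PGA}$ and whose morphisms are germs at $0$ of continuous local homomorphisms.*

### Credit

The functor $\Theta$ is from [BR], where related constructions are attributed to Lukács and Rump. Three devices used below also appear in [BR]: dividing by a compact subgroup, passing to a small open subgroup, and factoring a null map through a discrete group. Part (1) is general theory [Sch, Ru, BV]; its proof is included for completeness.

The topological content of Lemma 3 is classical [Bo, III, §2]. Lemma 7 is a standard type of argument from the calculus of fractions [GZ]. Proposition 5 imitates the passage from a linear flow on a torus to a Poincaré section. Lifting a morphism to a fibre product of covers is a standard device; compare [Lu] for Polish groups.

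## 2. Standard facts

We use the following classical results on LCA groups.

- **(G1)** Every LCA group is isomorphic to $\mathbb R^n\times G_0$, where $G_0$ has a compact open subgroup [HR, 24.30]. So the vector-free groups are those with a compact open subgroup, and every group in $\mathsf L$ has a small open subgroup.
- **(G2)** Continuous characters separate the points of an LCA group [HR, 22.17].
- **(G3)** The compactly generated LCA groups are the groups $\mathbb R^a\times\mathbb Z^b\times K$ with $K$ compact. Closed subgroups and Hausdorff quotients of small groups are small [Mo, Theorems 2.5 and 2.6].
- **(G4)** LCA groups are complete, so the completion of a subgroup is its closure. A continuous homomorphism $f:X\to Y$ extends uniquely to a continuous homomorphism $cf:cX\to cY$ [Bo, III, §3].

Thus $X\in\mathsf P$ if and only if $cX$ is small. In particular, $\mathsf{PCA}$ consists of the precompact groups. Connected LCA groups are compactly generated, and $\mathbb R^a\times\mathbb Z^b\times K$ embeds in some $\mathbb R^{a+b}\times\mathbb T^I$. So $\mathsf{PGA}$ consists of the subgroups of connected LCA groups, as in [BR].

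The category $\mathsf{LCA}$ is quasi-abelian [HS, Proposition 1.2]. So is $\mathsf{LCA}_{\rm vf}$, since it is closed under finite products, closed subgroups and Hausdorff quotients. We need only two basic properties of the left heart of a quasi-abelian category [Sch, §1.2], which in our setting read as follows.

- **(H1)** $\mathsf H$ is abelian and contains $\mathsf L$ as a full additive subcategory. A sequence $0\to G'\to G\to G''\to0$ in $\mathsf L$ is exact in $\mathsf H$ if and only if it is topologically exact.
- **(H2)** An injective morphism $N\to G$ of $\mathsf L$ is monic in $\mathsf H$, with cokernel $[G/N]$. Every object of $\mathsf H$ has this form.

They imply:

- **(H3)** The kernel in $\mathsf H$ of a morphism of $\mathsf L$ is its usual kernel, and $\mathsf L$ is closed under subobjects in $\mathsf H$.

Indeed, a morphism $g:G\to G'$ of $\mathsf L$ factors as $G\to G/\ker g\to G'$. In $\mathsf H$, the first map is epic with kernel $\ker g$ and the second is monic. So $g$ has kernel $\ker g$ and image $G/\ker g\in\mathsf L$. By (H2), every subobject of $G'$ is the image of such a $g$.

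## 3. Proof of part (1)

For $B\in\mathsf L$, a morphism $[G/N]\to B$ is a continuous homomorphism $G\to B$ vanishing on $N$, and hence on its closure $\overline N$. Therefore
$$N\text{ is dense in }G\iff \operatorname{Hom}([G/N],B)=0\ \text{ for all }B\in\mathsf L.\tag{$*$}$$
It follows that $N$ is dense in $G$ in *every* presentation $[G/N]$ of a ghost, and that ghosts are closed under quotients and extensions.

The required extension for $M=[G/N]$ is
$$0\to[\overline N/N]\to[G/N]\to G/\overline N\to0.$$
It is unique because, by $(*)$, the first term of any such extension is the largest ghost subobject of $M$.

A morphism of ghosts has a cokernel in $\mathsf{Ghost}$, namely its cokernel in $\mathsf H$. It also has a kernel, namely the largest ghost subobject of its kernel in $\mathsf H$. Hence the kernel–cokernel pairs of $\mathsf{Ghost}$ are the short exact sequences of $\mathsf H$ with ghost terms. These are stable under pullback and pushout along morphisms of ghosts, because ghosts are closed under extensions. So $\mathsf{Ghost}$ is quasi-abelian. ∎

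## 4. The functor $\Theta$ is exact and inverts $S$

**Lemma 3.** *Let $X'$ be a closed subgroup of $X\in\mathsf P$. Then $X'$ and $X/X'$ lie in $\mathsf P$, and $0\to\Theta X'\to\Theta X\to\Theta(X/X')\to0$ is exact.*

*Proof.* Let $C=cX'$ be the closure of $X'$ in $cX$. Both $C$ and $cX/C$ are small by (G3). Since $X\cap C=X'$, the continuous map $X/X'\to cX/C$ is injective, and its image is dense.

For open $V\subset cX$, density of $X'$ in $C$ gives $V+C=V+X'$. Hence
$$X\cap(V+C)=(X\cap V)+X'.$$
This says that $X/X'\to cX/C$ is a topological embedding. So $c(X/X')=cX/C$. Now apply the snake lemma in $\mathsf H$ to the termwise monomorphism from $0\to X'_d\to X_d\to(X/X')_d\to0$ to $0\to C\to cX\to cX/C\to0$. ∎

**Lemma 4.** *A morphism of $\mathsf P$ lies in $S$ if and only if it is a local homeomorphism, that is, open with discrete kernel. The functor $\Theta$ inverts $S$.*

*Proof.* Both kinds of generators of $S$ are local homeomorphisms. Conversely, let $s:Z\to X$ be open with discrete kernel. It is the quotient map $Z\to s(Z)$ followed by the inclusion of the open, hence closed, subgroup $s(Z)$. The groups $\ker s$ and $X/s(Z)$ are discrete, and they lie in $\mathsf P$ by Lemma 3. Being their own completions, they are small. Thus they are finitely generated, or finite in the vector-free case, and $s\in S$.

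For discrete $D\in\mathsf P$ we have $\Theta D=[D/D]=0$. By Lemma 3, $\Theta$ therefore inverts the generators of $S$. ∎

*Remark.* So $S$ consists of the *strict* morphisms with discrete finitely generated kernel and cokernel. Strictness is part of the definition in [BR, §2.2], although the introduction of [BR] does not repeat it. It cannot be dropped: the bijection from $\mathbb Z$ onto a dense cyclic subgroup $X\subset\mathbb T$ has zero kernel and cokernel, but $\Theta\mathbb Z=0\ne\Theta X$.

## 5. Objects and morphisms

**Proposition 5.** *Every ghost is isomorphic to $\Theta X$ for some $X\in\mathsf P$.*

*Proof.* Let $A=[G/N]$ with $N$ dense. By (G1), $N$ has an open subgroup $\mathbb R^n\times K$ with $K$ compact, where $n=0$ in the vector-free case. Being compact, $K$ embeds as a closed subgroup of $G$. The third isomorphism theorem in $\mathsf H$ gives $A\cong[(G/K)/(N/K)]$. So we may assume that $\mathbb R^n$ is open in $N$.

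Each character of $G$ restricts on $\mathbb R^n$ to $x\mapsto\lambda(x)\bmod\mathbb Z$ for a linear form $\lambda$. By (G2) these forms have no common zero except $0$, so some $n$ of them are linearly independent. The corresponding characters define a morphism $\psi:G\to\mathbb T^n$ whose restriction to $\mathbb R^n$ is a covering map. Choose a small open subgroup $U\subset G$ and put
$$\chi=(\psi,\mathrm{pr}):G\longrightarrow Q:=\mathbb T^n\times G/U.$$
The kernel $C$ of $\chi$ is closed in $U$, so it is small.

The connected group $\mathbb R^n$ maps into $U$. Thus $\chi|_N$ restricts to a covering $\mathbb R^n\to\mathbb T^n\times0$ between open subgroups of $N$ and $Q$. Hence $\chi|_N$ is open, and its kernel $D\subset N$ is discrete. Its image contains $\mathbb T^n\times0$ and, since $N$ is dense, projects onto the discrete group $G/U$. So $\chi|_N$ is also surjective.

By (H1), $\chi|_N$ is epic in $\mathsf H$, and therefore so is $\chi$. We obtain a diagram with exact rows in $\mathsf H$:
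$$\begin{array}{ccccccccc}
0&\to&D&\to&N&\to&Q&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&C&\to&G&\to&Q&\to&0.
\end{array}$$
The snake lemma gives $A\cong[C/D]$. As $A$ is a ghost, $D$ is dense in $C$ by $(*)$. Let $X$ be $D$ with the topology induced from $C$. Then $cX=C$ and $X_d=D$, so $A\cong\Theta X$. ∎

Write $\pi_X:cX\to\Theta X$ for the canonical epimorphism. Its kernel is $X_d$.

**Proposition 6.** *Let $X,Y\in\mathsf P$.*

*(a) For every $\varphi:\Theta X\to\Theta Y$ there are $s:Z\to X$ in $S$ and $f:Z\to Y$ in $\mathsf P$ with $\varphi\circ\Theta s=\Theta f$.*

*(b) If $f,g:X\to Y$ satisfy $\Theta f=\Theta g$, then $fs=gs$ for some $s\in S$.*

*Proof.* (a) Form the fibre product in $\mathsf H$ of $\varphi\pi_X$ and $\pi_Y$:
$$E=cX\times_{\Theta Y}cY.$$
Its projections $p:E\to cX$ and $r:E\to cY$ satisfy $\varphi\pi_Xp=\pi_Yr$. Since $E$ is a subobject of $cX\times cY$, it lies in $\mathsf L$ by (H3). We regard it as a subgroup of $cX\times cY$ with a possibly finer topology.

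As a pullback of $\pi_Y$, the map $p$ fits into an exact sequence
$$0\to Y_d\to E\xrightarrow{\,p\,}cX\to0.$$
By (H1), $p$ is a surjective local homeomorphism with kernel $0\times Y$. The morphism $X_d\times Y_d\to cX\times cY$ factors through $E$, because $\pi_X$ kills $X_d$ and $\pi_Y$ kills $Y_d$. Hence $p^{-1}(X)=X\times Y$ as sets. This subgroup is dense in $E$, since $p$ is open and $X$ is dense in $cX$.

Choose a small open subgroup $U\subset E$ and put
$$Z=U\cap(X\times Y),$$
with the topology induced from $E$. Then $Z\in\mathsf P$ and $cZ=U$. The maps $p$ and $r$ restrict to morphisms $s:Z\to X$ and $f:Z\to Y$. Since $Z$ is open in $p^{-1}(X)$, the map $s$ is a local homeomorphism, so $s\in S$ by Lemma 4. Finally,
$$\varphi\circ\Theta s\circ\pi_Z=\varphi\pi_Xp|_U=\pi_Yr|_U=\Theta f\circ\pi_Z,$$
and $\pi_Z$ is epic.

(b) Put $h=f-g$. Then $\pi_Y\circ ch=\Theta h\circ\pi_X=0$. So $ch$ factors through a morphism $cX\to Y_d$, which is a continuous homomorphism by (H1). Hence $\ker h$ is open in $X$. Take $s$ to be its inclusion. ∎

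## 6. End of the proof of Theorem 1

**Lemma 7.** *Let $F:\mathsf P\to\mathsf C$ be an essentially surjective functor that inverts $S$ and has properties (a) and (b) of Proposition 6. Then the induced functor $\overline F:\mathsf P[S^{-1}]\to\mathsf C$ is an equivalence.*

*Proof.* The functor $\overline F$ is essentially surjective, and it is full by (a). Let $q:\mathsf P\to\mathsf P[S^{-1}]$ be the localization functor. By (b),
$$Ff=Fg\ \Longrightarrow\ q(f)=q(g).\tag{$**$}$$

Call a morphism $\alpha$ of $\mathsf P[S^{-1}]$ a *fraction* if $\alpha\,q(s)=q(f)$ for some $s\in S$ and some $f$. Identities are fractions. If $\alpha$ is a fraction, so is any composite $q(g)\alpha$.

The same holds for a composite $q(t)^{-1}\alpha$ with $t\in S$. Indeed, applying (a) to $(Ft)^{-1}Ff$ gives $u\in S$ and $g$ with $F(fu)=F(tg)$. Then $(**)$ yields $q(t)^{-1}\alpha\,q(su)=q(g)$. By induction on the length of a zigzag, every morphism is a fraction.

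Now let $\alpha,\beta$ be parallel morphisms with $\overline F\alpha=\overline F\beta$. Write $\alpha\,q(s)=q(f)$ with $s\in S$. Since $\beta\,q(s)$ is a fraction, we can write $\beta\,q(su)=q(g)$ with $u\in S$. Then $F(fu)=Fg$, so $(**)$ gives $\alpha\,q(su)=\beta\,q(su)$. Hence $\alpha=\beta$. ∎

**Proof of (2).** Lemma 4 and Propositions 5 and 6 show that Lemma 7 applies to $\Theta$. So $\mathsf P[S^{-1}]\simeq\mathsf{Ghost}$, and both categories are quasi-abelian by (1). An equivalence preserves and reflects kernel–cokernel pairs, so it is exact in both directions. ∎

**Proof of (3).** One direction is Lemma 3. Conversely, let $0\to A'\to A\to A''\to0$ be an exact sequence of ghosts. By Propositions 5 and 6(a), we may assume that $A\to A''$ is $\Theta f$ for some $f:X\to Y$. Put $X'=\ker f$. The snake lemma, applied to the presentations of $\Theta X$ and $\Theta Y$, gives an exact sequence
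$$0\to X'_d\to\ker(cf)\to A'\to Y_d/f(X)_d.$$
The last term is a discrete group, so the last map is zero by $(*)$. Thus $A'=[\ker(cf)/X'_d]$ as a subobject of $\Theta X$. By $(*)$ again, $X'$ is dense in $\ker(cf)$. So $A'\to A$ is the image under $\Theta$ of the inclusion $X'\to X$. By Lemma 3, the given sequence is isomorphic to the image of $0\to X'\to X\to X/X'\to0$. ∎

**Proof of (4).** The right heart consists of the complexes in degrees $0,1$ whose differential has dense image. Its ghosts are those whose differential is also injective. They form the full subcategory $\mathsf{Ghost}[-1]$ of $D^b(\mathsf L)$, so the shift functor transfers (2) and (3).

Pontryagin duality is an exact anti-equivalence of $\mathsf L$ that exchanges injective morphisms with morphisms of dense image. It therefore induces an anti-equivalence between the two hearts, preserving $\mathsf L$ and taking ghosts to ghosts. This transfers (1), with the arrows reversed. ∎

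This completes the proof of Theorem 1.

## 7. Ghosts as germs: proof of Theorem 2

Here $\mathsf P=\mathsf{PGA}$. A *continuous local homomorphism* from $X$ to $Y$ is a continuous map $h:V\to Y$ on an open neighbourhood $V$ of $0$ in $X$, with $h(x+x')=h(x)+h(x')$ whenever $x,x',x+x'\in V$. Let $F$ be the functor that fixes objects and sends a homomorphism to its germ at $0$. By Theorem 1, it suffices to check the hypotheses of Lemma 7 for $F$.

Essential surjectivity is clear. The functor $F$ inverts $S$, since a local inverse of $s\in S$ is a local homomorphism near $0$. Property (b) holds because two homomorphisms with the same germ agree on an open subgroup.

For (a), let $h:V\to Y$ be a continuous local homomorphism. For open neighbourhoods $W\subset V$ of $0$, put
$$\Gamma_W=\{(w,h(w)):w\in W\}.$$
If $W'-W'\subset W$, then $\Gamma_{W'}-\Gamma_{W'}\subset\Gamma_W$. So these sets form a basis at $0$ for a group topology on $X\times Y$. Call the resulting group $\Gamma$. Both projections are continuous, so $\Gamma$ is Hausdorff. The first projection is open with discrete kernel.

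Since $cX$ is locally compact, we may choose $W$ precompact. For any $W'$, finitely many sets $w_i+W'$ with $w_i\in W$ cover $W$. The sets $(w_i,h(w_i))+\Gamma_{W'}$ then cover $\Gamma_W$. Thus $\Gamma$ has a precompact neighbourhood of $0$. The closure of that neighbourhood in $c\Gamma$ is a compact neighbourhood of $0$, so $c\Gamma$ is locally compact.

Choose a small open subgroup $U\subset c\Gamma$ and put $Z=\Gamma\cap U\in\mathsf{PGA}$. The projections give $s:Z\to X$ in $S$ and $f:Z\to Y$, with $h\circ s=f$ near $0$. This is (a). ∎
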